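\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lan}{\mathbf{l}}
\newcommand{\ran}{\mathbf{r}}
\newcommand{\tp}{\operatorname{top}}

\begin{document}
\title{The Radical of a Hypercyclic Ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A ring is right hypercyclic if the injective envelope of every cyclic right module is cyclic. We prove that the Jacobson radical of a local right hypercyclic ring is nil, which answers a question left open by Osofsky in 1968. This completes the classification of semilocal right hypercyclic rings. They are the finite products of matrix rings over linearly compact duo chain rings with nonzero socle whose ideals all have the form $(a)$ or $aJ$. In particular they are also left hypercyclic. We show in addition that the semilocal hypothesis is automatic for rings of cardinality less than $2^{2^{\aleph_n}}$, where $n$ is any natural number.
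\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be a ring with Jacobson radical $J$. Following Caldwell \cite{C}, $R$ is called \emph{right hypercyclic} if every cyclic right $R$-module has a cyclic injective envelope. Artinian principal ideal rings have this property. So does $V/t\mathfrak m$, where $(V,\mathfrak m)$ is a maximal commutative valuation domain with value group $\mathbb R$ and $0\neq t\in\mathfrak m$; the radical of this ring is nil but not nilpotent. Caldwell described the perfect and the commutative hypercyclic rings, and in both cases the radical is nil. Osofsky \cite{O2} proved that a semilocal right hypercyclic ring is a finite product of matrix rings over local ones, and that these local rings are uniserial on both sides.

Osofsky's analysis left one possibility open: a local hypercyclic ring whose radical is not nil. The question of whether such a ring exists was repeated by Jain and Malik \cite{JM}. They showed that the radical of a local hypercyclic ring is nil exactly when the cyclic modules also have cyclic quasi-injective envelopes. A later account of the subject is in \cite{JST}. To our knowledge the question has not been answered. A ring of this kind would be a chain ring with a prime ideal that is not completely prime. Such chain rings do exist, by work of Dubrovin (see \cite{D}, \cite{BD}), so the ideal theory of chain rings cannot decide the matter by itself.

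We prove that \emph{the radical of every local right hypercyclic ring is nil} (Theorem \ref{nil}). Every one-sided ideal of such a ring is then two-sided, and we obtain a classification of all semilocal hypercyclic rings in which left and right play the same role (Theorem \ref{main}). We also show that a hypercyclic ring which is not semilocal would have to be very large (Proposition \ref{size}). We do not decide whether such a ring exists.

The approach has loose parallels with Iovanov's proof in \cite{I} that a coalgebra $C$ isomorphic to the rational part of $C^*$ on one side is co-Frobenius on both sides. There, duality turns indecomposable injectives into local modules \cite[Lemma 1.4]{I}, the two families are matched by a Krull--Schmidt argument, and a cyclic rational submodule of a quasi-finite product is shown to involve only finitely many factors \cite[Lemma 2.5]{I}. Here the duality is ${\rm Hom}_R(-,R)$, and the matching leads to Osofsky's reduction. The new step is a counterpart of the last idea. We use self-injectivity to assemble infinitely many homomorphisms into one element of $R$ (Lemma \ref{glue}). If $J$ were not nil, the resulting cyclic module would lie in its own radical. No result on coalgebras is needed.

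\section{Preliminary results}

Rings have an identity $1\neq 0$, and modules are right modules unless stated otherwise. An ideal is a two-sided ideal. We write $E(M)$ for the injective envelope of $M$, $\tp M$ for $M/MJ$, and $\lan(X)$, $\ran(X)$ for the left and right annihilators of $X\subseteq R$. For a right ideal $K$ and $x\in R$, put $(K:x)=\{y\in R\mid xy\in K\}$, so that $R/(K:x)\cong (xR+K)/K$. Standard facts on injective modules, uniform dimension and Morita equivalence can be found in \cite{L}.

A ring is \emph{right uniserial} if its right ideals form a chain; such a ring is local. A \emph{chain ring} is left and right uniserial. A proper ideal $P$ is \emph{completely prime} if $R/P$ is a domain. We often use the following two facts about a right uniserial ring, and their left versions:
\begin{itemize}
\item if $I$ is a right ideal and $a\notin I$, then $I\subseteq aJ$;
\item if $a\in aJ$, then $a=0$.
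\end{itemize}

The results of this section are essentially known. Lemma \ref{ann} goes back to Ikeda and Nakayama \cite{IN}, Lemma \ref{chain} is standard (see \cite{BBT}), and Propositions \ref{red} and \ref{loc} are in substance due to Osofsky \cite{O2}. We include proofs to keep the paper self-contained.

\begin{lemma}\label{ann}
If $R$ is right self-injective, then $\lan(\ran(a))=Ra$ for all $a\in R$. If $R$ is also right uniserial, then it is a chain ring.
\end{lemma}
\begin{proof}
If $\ran(a)\subseteq\ran(b)$, then $ay\mapsto by$ is a homomorphism $aR\to R$. It is left multiplication by some $x$, so $b=xa\in Ra$. This proves the equality. It also shows that principal left ideals are comparable whenever right annihilators are.
\end{proof}

\begin{lemma}\label{chain}
Let $R$ be right uniserial.
\begin{enumerate}
\item[(a)] If an ideal $I\subseteq J$ is not nilpotent, then $P=\bigcap_n I^n$ is completely prime.
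\item[(b)] If $J$ is nil, then every right ideal is an ideal.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $a,b\notin P$, and choose $n$ with $a,b\notin I^n$. Then $I^n\subseteq aR$ and $I^n\subseteq bR$, so $I^{2n}\subseteq aI^n\subseteq abR$. If $ab\in P$, then $ab\in I^{2n+1}\subseteq abJ$. This gives $ab=0$ and $I^{2n}=0$, a contradiction.

(b) Suppose $ua\notin aR$. Then $a=uaj$ with $j\in J$, so $a=u^naj^n$ for all $n$. Hence $a=0$, which is absurd.
\end{proof}

\begin{proposition}\label{red}
{\rm (a)} Let $R$ be right hypercyclic. Suppose that $R$ is semilocal or that $R_R$ has finite uniform dimension. Then $R$ is a finite product of matrix rings over rings which are right uniserial, right self-injective and right hypercyclic.

{\rm (b)} A finite product of matrix rings over right uniserial, right hypercyclic rings is right hypercyclic.
\end{proposition}
\begin{proof}
(a) Suppose first that $R$ is semilocal. By Nakayama's lemma, the number of nonzero terms in a direct decomposition of a cyclic module is at most the length of $R/J$. Hence the cyclic injective module $E(R_R)$ has finite uniform dimension. So in both cases $R_R$ has finite uniform dimension.

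Write $E(R_R)=R/K$, and let $a+K$ be the image of $1$. Then $aR\cong R$ and $aR\cap K=0$. Comparing uniform dimensions gives $K=0$, so $R$ is right self-injective. Therefore $R=\bigoplus_{i=1}^ne_iR$, where the $e_iR$ are uniform injective modules with local endomorphism rings. Thus $R$ is semiperfect and $R/J$ has length $n$.

Let $U_i$ be a nonzero quotient of $e_iR$ for each $i$. The module $\bigoplus U_i$ is cyclic, hence so is $\bigoplus E(U_i)$. Its top is a quotient of $R/J$ and is a direct sum of $n$ nonzero modules. Consequently every $\tp E(U_i)$ is simple and
$$\bigoplus_{i=1}^n\tp E(U_i)\cong\bigoplus_{i=1}^n\tp e_iR .$$
In particular $E(U_i)$ is indecomposable. So all nonzero quotients of $e_iR$ are uniform, which means that $e_iR$ is uniserial. Now fix $i$, take $U_j=e_jR$ for $j\neq i$, and cancel. We get $\tp E(U_i)\cong\tp e_iR$, so $E(U_i)$ is again a quotient of $e_iR$.

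If $U$ is the image of a nonzero map $e_iR\to e_jR$, then $E(U)=e_jR$. Hence $e_iR$ and $e_jR$ have isomorphic tops and are isomorphic. Grouping isomorphic summands, we see that $R$ is a product of matrix rings over some of the rings $L=e_iRe_i$. The Morita equivalence between such a matrix ring and $L$ takes $e_iR$ to $L_L$, and this gives the stated properties of $L$.

(b) It suffices to treat $M_n(L)$. Its cyclic modules correspond to the $L$-modules $M$ that can be generated by $n$ elements. Such an $M$ has a filtration with at most $n$ uniserial factors, so its uniform dimension is at most $n$. Thus $E(M)$ is a direct sum of at most $n$ uniform injective modules. Each of these is the envelope of a cyclic module and is therefore cyclic. So $E(M)$ can be generated by $n$ elements.
\end{proof}

By Proposition \ref{red} and Lemma \ref{ann}, a local right hypercyclic ring is a right self-injective chain ring.

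\begin{proposition}\label{loc}
Let $R$ be local and right hypercyclic, and put $S=\ran(J)$.
\begin{enumerate}
\item[(a)] Every proper right ideal has the form $(K:x)$, with $K\subseteq S$ a right ideal and $x\notin K$.
\item[(b)] Every left ideal has the form $Rx$ or $Jx$.
\item[(c)] $J$ is the only completely prime ideal. Every ideal properly contained in $J$ is nilpotent.
\item[(d)] $S=\lan(J)=Rs=sR$ for some $s\neq 0$. It is the least nonzero left ideal and the least nonzero right ideal.
\item[(e)] Every right ideal has the form $aR$ or $aJ$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Let $I$ be a proper right ideal and write $E(R/I)=R/K$. Then $I=(K:x)$ for some $x\notin K$. Let $a\in J$ and suppose that $\ran(a)\subseteq K$. Then $R/K\cong aR/aK$, so $aR/aK$ is a nonzero injective submodule of the uniserial module $R/aK$. This forces $aR=R$, which is false. Hence $K\subseteq\ran(a)$ for all $a\in J$, that is, $K\subseteq S$.

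(b) Let $L\neq 0$ be a left ideal and write $\ran(L)=(K:x)$ as in (a). Then
$$\ran(x)\subseteq\ran(L)\subseteq\ran(Jx).$$
The first inclusion and Lemma \ref{ann} give $L\subseteq Rx$. Suppose that $L$ is neither $Rx$ nor $Jx$, and pick $z\in Jx\setminus L$. Then $L\subseteq Jz$. If there were an element $z'\in Jz\setminus L$, then $L\subseteq Rz'$, and so $\ran(z')\subseteq\ran(L)\subseteq\ran(z)$. This would give $z\in Rz'\subseteq Jz$ and $z=0$, which is impossible. Hence $L=Jz$.

(c) Let $P\neq J$ be completely prime and take $t\in J\setminus P$. We cannot have $P=Jx$ with $x\notin P$, since then $tx\in P$. So $P=Rx$ for some $x$, by (b). As $P\subseteq tR$, we have $x=tx'$, and $x'\in P$ because $t\notin P$. Thus $x\in Jx$, so $P=0$ and $R$ is a domain. But then $Rt=\lan(\ran(t))=R$, a contradiction. The second assertion follows from Lemma \ref{chain}(a).

(d) Suppose $S=0$. By (a), $J=\ran(x)$ for some $x\neq 0$. Since $x\notin S$, there is $j\in J$ with $jx\neq 0$. Then $\ran(jx)=J=\ran(x)$, so $x\in Rjx\subseteq Jx$, a contradiction.

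Thus $S$ is a nonzero ideal which is semisimple and uniserial as a left module. It is therefore the least nonzero left ideal, and it is generated as a left ideal by each of its nonzero elements. Fix $0\neq s\in S$. The ideal $\ran(S)=\ran(s)$ is completely prime: if $sy\neq 0$ and $syz=0$, then $Sz=Rsyz=0$. By (c), $\ran(s)=J$. Hence $sR$ is simple, so it is the least nonzero right ideal and equals the right socle $\lan(J)$. Finally, $\lan(J)=\lan(\ran(s))=Rs$.

(e) By (a) and (d), a proper right ideal is $\ran(x)$ or $(S:x)$ for some $x\neq 0$. Write $s=xa$. Then $xaJ=0$ and $a\notin\ran(x)$, so $\ran(x)=aJ$. Moreover $(S:x)=aR+\ran(x)=aR$.
\end{proof}

\section{The main result}

We begin with the lemma that assembles infinitely many homomorphisms into one.

\begin{lemma}\label{glue}
Let $R$ be right self-injective and right uniserial. Suppose that $c_n,d_n,y_n\in R$ satisfy
$$c_n=c_{n+1}d_n\neq 0,\qquad y_nd_n=0\qquad(n\geq 1).$$
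Then there is $x\in R$ such that $y_n\in xc_{n+1}R$ for all $n$.
\end{lemma}
\begin{proof}
We construct homomorphisms $\varphi_n:c_nR\to R$, each extending the previous one, with $y_n\in\varphi_{n+1}(c_{n+1})R$. Start with $\varphi_1=0$. Given $\varphi_n$, extend it to $\psi:c_{n+1}R\to R$ by injectivity.

Since $d_n\notin\ran(c_{n+1})$, we have $\ran(c_{n+1})\subseteq d_nR\subseteq\ran(y_n)$. So there is a homomorphism $\chi:c_{n+1}R\to R$ with $\chi(c_{n+1})=y_n$. It satisfies $\chi(c_n)=y_nd_n=0$, so both $\psi$ and $\psi+\chi$ extend $\varphi_n$. Their values at $c_{n+1}$ differ by $y_n$, and these values generate comparable right ideals. The larger of the two right ideals therefore contains $y_n$. Let $\varphi_{n+1}$ be the corresponding map.

Together the $\varphi_n$ define a homomorphism $\bigcup_nc_nR\to R$. By injectivity it is left multiplication by some $x\in R$.
\end{proof}

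For $d\in R$, let $\lan(d)R$ be the ideal generated by the left ideal $\lan(d)$. In a right uniserial ring it is the union of the right ideals $yR$ with $y\in\lan(d)$.

\begin{proposition}\label{inter}
Let $R$ be local and right hypercyclic, with $J=J^2\neq 0$. Then
$$\bigcap_{d\in J}\lan(d)R\subseteq S .$$
\end{proposition}
\begin{proof}
We first show that every right ideal is countably generated. The right ideal $J$ is not principal, since $J=pR$ would give $p\in J^2=pJ$. So there is a strictly ascending chain of nonzero right ideals $a_1R\subsetneq a_2R\subsetneq\cdots$. Its union is not principal, so by Proposition \ref{loc}(e) it equals $aJ$ for some $a$. Write $a_n=aj_n$ with $j_n\in J$. As $j_{n+1}\notin j_nR$, we have
$$j_n=j_{n+1}d_n\qquad\text{with }d_n\in J .$$
For $j\in J$ there is $n$ with $aj\in aj_nR$. Hence $j\in j_nR+\ran(a)=j_nR$, where the equality holds because $j_n\notin\ran(a)$. Thus $J=\bigcup_nj_nR$. By Proposition \ref{loc}(e) again, every right ideal is countably generated.

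Let $B$ be the intersection in the statement. It is an ideal. Suppose that $c\in B\setminus S$. Then $cJ\neq 0$, because $S=\lan(J)$. After discarding finitely many terms, we may assume that $c_n=cj_n\neq 0$ for all $n$. Note that $c_n=c_{n+1}d_n$.

Let $b_1,b_2,\dots$ generate $B$ as a right ideal. Since $b_n\in\lan(d_n)R$, there is $y_n\in\lan(d_n)$ with $b_n\in y_nR$. Lemma \ref{glue} provides $x\in R$ such that
$$b_n\in y_nR\subseteq xcj_{n+1}R\subseteq xcJ\qquad\text{for all }n.$$
So $B\subseteq xcJ$. On the other hand $xc\in B$, because $B$ is a left ideal. Hence $xc\in xcJ$, which gives $xc=0$ and $B=0$. This contradicts the choice of $c$.
\end{proof}

\begin{theorem}\label{nil}
Let $R$ be a local right hypercyclic ring. Then every element of $J$ generates a nilpotent ideal. In particular $J$ is nil, and every one-sided ideal of $R$ is two-sided.
\end{theorem}
\begin{proof}
If $J^2\neq J$, then $J^2$ is nilpotent by Proposition \ref{loc}(c), and so is $J$. We may therefore assume that $J=J^2\neq 0$.

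We claim that $\lan(d)\not\subseteq S$ for every $d\in J$. As $J$ is not a principal right ideal, there is $d'\in J\setminus dR$, and then $d\in d'J$. By Proposition \ref{loc}(d), $s=wd'$ for some $w\in R$. Then $wd\in sJ=0$, while $w\notin S$ because $wd'\neq 0$. This proves the claim.

Now let $a\in J$ and choose $b\in\lan(a)\setminus S$. By Proposition \ref{inter} there is $d\in J$ such that the ideal $I=\lan(d)R$ does not contain $b$. The left ideals form a chain, so $I\subseteq Rb$, and hence $a$ belongs to the ideal $\ran(I)$. By the claim, $I\not\subseteq S=\lan(J)$, so $J\not\subseteq\ran(I)$. Therefore $\ran(I)$ is properly contained in $J$, and it is nilpotent by Proposition \ref{loc}(c).

The last assertion follows from Lemma \ref{chain}(b) and its left version.
\end{proof}

With Theorem \ref{nil} available, the local rings can be described as in the commutative case (compare \cite{C}, \cite{O2} and \cite{KL}). Consider the following conditions on a local ring $R$.
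\begin{enumerate}
\item[(H1)] Every one-sided ideal is two-sided, the ideals form a chain, and there is a least nonzero ideal.
\item[(H2)] Every ideal has the form $aR$ or $aJ$.
\item[(H3)] Every family of cosets of ideals, any two of which meet, has nonempty intersection.
\end{enumerate}
In the presence of (H1), condition (H3) is linear compactness. Also, (H1) gives $aR=Ra$ and $aJ=Ja$; for $a\neq 0$, both $aJ$ and $Ja$ are the largest ideal properly contained in $aR$. So this set of conditions is left-right symmetric.

\begin{proposition}\label{class}
A local ring $R$ is right hypercyclic if and only if it satisfies {\rm (H1)--(H3)}.
\end{proposition}
\begin{proof}
Let $R$ be right hypercyclic. Conditions (H1) and (H2) follow from Theorem \ref{nil} and Proposition \ref{loc}.

Every ideal is a left annihilator. Indeed $Rx=\lan(\ran(x))$, and for $x\neq 0$ we have $Jx=\lan(b)$, where $b$ is chosen with $xb=s$. Now let the cosets $x_i+I_i$ meet pairwise. The right ideals $\ran(I_i)$ form a chain. Define $\varphi$ on their union by $\varphi(y)=x_iy$ for $y\in\ran(I_i)$. This is well defined because $x_i-x_k\in I_i+I_k$. By injectivity, $\varphi$ is left multiplication by some $x$. Then $x-x_i\in\lan(\ran(I_i))=I_i$ for all $i$, which proves (H3).

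Conversely, assume (H1)--(H3). The least nonzero ideal $S=sR=Rs$ is the socle on both sides, so $S=\lan(J)=\ran(J)$. Let $K=0$, or let $K=S$ in case $J=J^2\neq 0$. We show that $R/K$ is an injective right module.

Let $\varphi:I\to R/K$ be a homomorphism from a right ideal. Take $0\neq a\in I$ and write $\varphi(a)=z+K$, so that $z\,\ran(a)\subseteq K$. We claim that $z\in Ra$. If not, then $a=jz$ with $j\in J$. Choose $b$ with $ab=s$. Then $bJ\subseteq\ran(a)$, so $zbJ\subseteq K$. If $K=S$, then $zbJ=zbJ^2\subseteq SJ=0$. So $zbJ=0$ for either choice of $K$. Thus $zb\in S$ and $s=jzb=0$, a contradiction.

It follows that $X_a=\{x\in R\mid\varphi(a)=xa+K\}$ is nonempty. It is a coset of the left ideal $\{x\mid xa\in K\}$, which is an ideal by (H1). If $0\neq a'\in aR$, then $X_a\subseteq X_{a'}$. By (H3) the sets $X_a$ have a common element, so $\varphi$ extends to $R$. By Baer's criterion, $R/K$ is injective. Being uniserial, it is the injective envelope of each of its nonzero submodules.

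It remains to embed each nonzero cyclic module $R/I$ in one of the modules $R/K$. We may assume that $I\neq 0$. Then $I=aJ$ or $I=aR$, with $a\neq 0$. Choose $b$ with $ba=s$. Then $\ran(b)=aJ$ and $(S:b)=aR$, so $R/aJ$ embeds in $R$ and $R/aR$ embeds in $R/S$. This finishes the proof if $J=J^2$. If $J\neq J^2$, take $p\in J\setminus J^2$. Then $J=pR=Rp$, since $j\in J\setminus pR$ would give $p\in jJ\subseteq J^2$. For $a\in J$ we can write $a=a'p$, and then $aR=a'J$. So in this case every cyclic module embeds in $R$.
\end{proof}

The next consequence settles the question in the form considered by Jain and Malik \cite{JM}.

\begin{corollary}
Every cyclic module over a local right hypercyclic ring is quasi-injective.
\end{corollary}
\begin{proof}
Let $M$ be cyclic and write $E(M)=R/K$. By Theorem \ref{nil}, $K$ is an ideal and every submodule of $R/K$ is an ideal of the ring $R/K$. The endomorphisms of $E(M)$ are left multiplications, so they preserve $M$. A fully invariant submodule of an injective module is quasi-injective.
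\end{proof}

We now turn to the semilocal hypothesis. The use of almost disjoint families to enlarge direct sums goes back to Osofsky \cite{O1}. Here we use the branches of a tree, because injective envelopes can be chosen compatibly along them. For an infinite cardinal $\kappa$, let $T_\kappa$ be the set of sequences of zeros and ones of ordinal length less than $\kappa$.

\begin{lemma}\label{tree}
Let $H$ be a cyclic injective module containing a direct sum $\bigoplus_{\tau\in T_\kappa}X_\tau$ of nonzero submodules. Then some quotient of $H$ contains a direct sum of $2^\kappa$ nonzero submodules.
\end{lemma}
\begin{proof}
For a sequence $\sigma$ of length at most $\kappa$, let $Y_\sigma$ be the sum of the $X_\tau$ for which $\tau\in T_\kappa$ is an initial segment of $\sigma$, allowing $\tau=\sigma$. By recursion on the length, choose injective envelopes $E_\sigma\subseteq H$ of $Y_\sigma$ such that $E_\tau\subseteq E_\sigma$ whenever $\tau$ is an initial segment of $\sigma$. This is possible: if $U$ is the union of the $E_\tau$ over the proper initial segments $\tau$ of $\sigma$, then $U+Y_\sigma$ is an essential extension of $Y_\sigma$.

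For a finite nonempty set $F$ of sequences, put $E_F=\sum_{\sigma\in F}E_\sigma$ and $Y_F=\sum_{\sigma\in F}Y_\sigma$. We prove by induction on $|F|$ that $Y_F$ is essential in $E_F$, and that for every sequence $\sigma$,
\begin{equation}\label{meet}
E_\sigma\cap E_F=E_\rho ,
\end{equation}
where $\rho$ is the longest initial segment that $\sigma$ shares with a member of $F$.

Assume that $Y_F$ is essential in $E_F$, as is the case when $|F|=1$. Let $Y'$ be the sum of the $X_\tau$ with $\tau\in T_\kappa$ an initial segment of $\sigma$ longer than $\rho$. Let $C$ be an injective envelope of $Y'$ in $E_\sigma$. Since $Y_\sigma=Y_\rho\oplus Y'$, we have $E_\sigma=E_\rho\oplus C$. Since $Y'\cap Y_F=0$, we have $C\cap E_F=0$. As $E_\rho\subseteq E_F$, this gives (\ref{meet}). It also shows that $E_F+E_\sigma=E_F\oplus C$ is an essential extension of $Y_F\oplus Y'=Y_F+Y_\sigma$, which completes the induction.

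Put $N=\sum_{\tau\in T_\kappa}E_\tau$, and let $\beta$ run over the $2^\kappa$ sequences of length $\kappa$. By (\ref{meet}), every element of
$$E_\beta\cap\Big(N+\sum_{\beta'\neq\beta}E_{\beta'}\Big)$$
lies in $E_\rho$ for some proper initial segment $\rho$ of $\beta$, and hence in $N$. So the images of the $E_\beta$ in $H/N$ are independent.

These images are nonzero. Indeed, $E_\beta$ is a direct summand of $H$, so it is cyclic. If its generator lay in $N$, then $E_\beta=E_\rho$ for a proper initial segment $\rho$ of $\beta$. But $E_\rho$ does not contain $X_\tau$ when $\tau$ is longer than $\rho$.
\end{proof}

\begin{proposition}\label{size}
If $R$ is right hypercyclic and not semilocal, then $|R|\geq 2^{2^{\aleph_n}}$ for every natural number $n$.
\end{proposition}
\begin{proof}
By Proposition \ref{red}(a), $R_R$ has infinite uniform dimension. We have $|T_{\aleph_0}|=\aleph_0$ and $|T_{\aleph_{n+1}}|=2^{\aleph_n}$. Apply Lemma \ref{tree} to $E(R_R)$, then to the injective envelope of the resulting quotient, and so on. All these modules are cyclic. For each $n$ we obtain a cyclic module $M$ containing a direct sum of $2^{\aleph_n}$ nonzero submodules.

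The projections of this direct sum onto its partial sums extend to $2^{2^{\aleph_n}}$ different homomorphisms $M\to E(M)$. Each of them is determined by the image of a generator of $M$. As $E(M)$ is cyclic, $|R|\geq|E(M)|\geq 2^{2^{\aleph_n}}$.
\end{proof}

\begin{theorem}\label{main}
Let $R$ be a ring which is semilocal, or which has cardinality less than $2^{2^{\aleph_n}}$ for some natural number $n$. The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $R$ is right hypercyclic.
\item[(ii)] $R$ is left hypercyclic.
\item[(iii)] $R$ is a finite product of matrix rings over local rings satisfying {\rm (H1)--(H3)}.
\end{enumerate}
When they hold, $R$ is left and right self-injective and its Jacobson radical is nil.
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(iii) By Proposition \ref{size}, $R$ is semilocal under either hypothesis. Now apply Propositions \ref{red}(a) and \ref{class}.

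(iii)$\Rightarrow$(i) This follows from Propositions \ref{class} and \ref{red}(b).

(ii)$\Leftrightarrow$(iii) Condition (iii) is left-right symmetric, so we may apply the equivalence just proved to the opposite ring.

Self-injectivity on both sides follows from Proposition \ref{red}(a) and its left version. Finally, let $L$ be one of the local rings in (iii). By Theorem \ref{nil}, the entries of a matrix over the radical of $L$ generate a nilpotent ideal of $L$. So the matrix is nilpotent, and the radical of $R$ is nil.
\end{proof}

\end{document}
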